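\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{times}
\usepackage{mdframed}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{A Short Proof for Strictly $\Delta$-Modular IP Feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An integer program (IP) in $n$ variables is \emph{strictly $\Delta$-modular} if its constraint matrix has rank $n$ and each of its non-zero $n\times n$ minors equals $\pm\Delta$. N\"agele, N\"obel, Santiago, and Zenklusen gave a strongly polynomial randomized algorithm that decides feasibility of such IPs for $\Delta\leq 4$. Their proof applies Seymour's decomposition and rests on a detailed analysis of the patterns of residues that can occur on the two sides of a $3$-sum.

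We give a short proof that needs no such analysis. In a group of prime power order, a group constraint is a polynomial of bounded degree over a finite field. This lets us solve the base blocks of the decomposition with \emph{arbitrary} patterns attached, and a plain dynamic program does the rest. The same proof works for every constant prime power $\Delta$.
\end{abstract}

\section{Introduction}

Integer programs $\min\{c^\top x\colon Ax\leq b,\,x\in\Z^n\}$ are easy when $A$ is \emph{totally unimodular} (TU), that is, when all its subdeterminants lie in $\{-1,0,1\}$. A well-known open question is whether they stay easy when the subdeterminants are bounded by any constant. A basic test case is that of \emph{strictly $\Delta$-modular} matrices, the matrices $A\in\Z^{k\times n}$ of rank $n$ whose non-zero $n\times n$ minors all equal $\pm\Delta$.

\begin{conjecture}[see \cite{NNSZ23}]\label{conj}
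For every fixed $\Delta$, there is a polynomial-time algorithm for IPs with a strictly $\Delta$-modular constraint matrix.
\end{conjecture}

For $\Delta=2$, feasibility was settled by Veselov and Chirkov~\cite{VC09}, and optimization by Artmann, Weismantel, and Zenklusen~\cite{AWZ17}. Randomized algorithms for feasibility were then found for $\Delta=3$ by N\"agele, Santiago, and Zenklusen~\cite{NSZ22}, and for $\Delta=4$ by N\"agele, N\"obel, Santiago, and Zenklusen~\cite{NNSZ23}. The last result builds on much of the machinery of~\cite{NSZ22} and extends it. Our aim is to prove it directly, as the case $\Delta=4$ of the following theorem.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a constant prime power. There is a strongly polynomial randomized algorithm that, given a strictly $\Delta$-modular $A\in\Z^{k\times n}$ and $b\in\Z^k$, finds $x\in\Z^n$ with $Ax\leq b$ or reports that none exists.%
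\footnote{The model is that of~\cite{NSZ22,NNSZ23}. A returned point is always feasible. A feasible instance is misreported with probability at most $1/2$, which repetition makes exponentially small. Division with remainder by $\Delta$ counts as an arithmetic operation.}
\end{theorem}

To our knowledge, the cases $\Delta=5,7,8,9,\ldots$ are new. Besides textbook facts on linear algebra and TU matrices, the proof uses Seymour's decomposition theorem, Tardos' algorithm for linear programming, and the Schwartz--Zippel lemma. It uses no result of~\cite{AWZ17,NSZ22,NNSZ23}.

\subsection{Group constraints and proof strategy for Theorem~\ref{thm:main}}

Like~\cite{NNSZ23}, we work with the following problem.

\begin{mdframed}[userdefinedwidth=0.95\linewidth,align=center]
\textbf{Group-Constrained TU Feasibility (GCTUF):}
Given a TU matrix $T\in\Z^{k\times n}$, $b\in\Z^k$, a finite abelian group $G$, $\gamma\in G^n$, and $r\in G$, find $x\in\Z^n$ with
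\[
Tx\leq b\qquad\text{and}\qquad \gamma^\top x\coloneqq x_1\gamma_1+\dots+x_n\gamma_n=r\enspace,
\]
or report that none exists.
\end{mdframed}

We call $\gamma^\top x$ the \emph{label} of $x$. A change of variables reduces Theorem~\ref{thm:main} to the next statement, which for $|G|\leq4$ is the second form of the main result of~\cite{NNSZ23}.

\begin{theorem}\label{thm:group}
GCTUF has a strongly polynomial randomized algorithm if $|G|$ is a constant prime power.
\end{theorem}

Seymour's theorem splits a TU matrix into two parts that interact through only two integers $\alpha$ and $\beta$. The \emph{pattern} of a part records which labels it can attain for each pair $(\alpha,\beta)$. In~\cite{NSZ22,NNSZ23}, every subproblem again has a linear group constraint, so a part can be eliminated only once its pattern has been replaced by a linear one. Getting there takes a hierarchy of relaxed problems, averaging arguments, sumset estimates, and a case analysis of patterns.

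We avoid all of these by solving a more general problem on the base blocks. To state it, define the \emph{size} of a TU matrix $T$ as its number of rows plus its number of columns. The \emph{forms} of $T$ are the linear functions $0$, $\pm x_j$, and $\pm(Tx)_i$ of $x\in\R^n$. A \emph{form polytope} of $T$ is a set
\[
P=\{x\in\R^n\colon \lambda(x)\leq u_\lambda\text{ for every form }\lambda\}
\]
with integer \emph{bounds} $u_\lambda$. The coefficient vectors of the forms are the rows of a TU matrix, so form polytopes are integral. We call $T$ a \emph{base block} if it has size at most $10$, or if $T$ or $T^\top$ is a network matrix.

\begin{theorem}\label{thm:base}
Let $G$ be an abelian group of constant prime power order, and let $d=|G|-1$. Let $P$ be a form polytope of a base block, with all bounds at most $d$. For $i\in[m]$, let $\lambda_i$ and $\mu_i$ be forms, and let $\varphi_i$ be any map from $\{-d,\ldots,d\}^2$ to the non-empty subsets of $G$. Then the set
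\begin{equation}\label{eq:base}
\bigcup_{x\in P\cap\Z^n}\ \sum_{i=1}^m\varphi_i\bigl(\lambda_i(x),\mu_i(x)\bigr)\ \subseteq\ G
\end{equation}
can be computed in randomized polynomial time, with exponentially small error probability.
\end{theorem}

The sum in~\eqref{eq:base} is a sumset. Given Theorem~\ref{thm:base}, we decompose $T$ into a tree of base blocks and compute patterns from the leaves to the root. The patterns of the children of a block serve as its maps $\varphi_i$.

\subsection{Further related work}

Several ingredients have earlier sources. Seymour's decomposition was brought to this area in~\cite{AWZ17}. Decomposition trees are a standard way to use it (see, e.g.,~\cite{DK14}), and proximity is combined with dynamic programming over such trees in~\cite{AFJ+24}. The reduction in Section~\ref{sec:reduction} is a short version of one in~\cite{NNSZ23}. Patterns, the polygons in Lemma~\ref{lem:bounds}, and the zero-sum argument in Lemma~\ref{lem:prox} come from~\cite{NSZ22}, and the rounding step in Lemma~\ref{lem:prox} follows Baum and Trotter~\cite{BT78}.

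Lemma~\ref{lem:degree} is Olson's group algebra argument~\cite{Ols69}. Low-degree representations of congruences were used for submodular minimization in~\cite{NSuZ19} and for constraint satisfaction in~\cite{BGG19}. Our treatment of transposed network matrices is in their spirit, and is close to the lattice argument in~\cite[Section~3]{NNSZ23}. For network matrices we adapt the determinant method for matchings and exact weight problems~\cite{Lov79,CGM92}. What we add is the observation that, through bounded degree, both kinds of base block tolerate arbitrary patterns.

The hierarchy in~\cite{NNSZ23} also handles relaxed constraints $\gamma^\top x\in R$ with $|G|-|R|\leq3$ in any fixed finite abelian group. Theorem~\ref{thm:group} covers all sets $R$ when $|G|$ is a prime power, but says nothing about other groups. We also do not address optimization, so Conjecture~\ref{conj} remains open. See~\cite{FGH+26} for recent work on bounded subdeterminants and further references.

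\subsection{Structure of the paper}

Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:group}. Section~\ref{sec:base} proves Theorem~\ref{thm:base}, and Section~\ref{sec:tree} uses it to prove Theorem~\ref{thm:group}.

\section{Reducing to a group constraint}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:group}]
By Gaussian elimination, find a non-singular $n\times n$ submatrix $H$ of $A$ and its inverse. The matrix $T=AH^{-1}$ contains an identity matrix and has all $n\times n$ minors in $\{-1,0,1\}$, so it is TU. The map $x\mapsto Hx$ is a bijection from the integer solutions of $Ax\leq b$ to the vectors $y\in H\Z^n$ with $Ty\leq b$.

The matrix $\Delta H^{-1}$ is integral. Let $\gamma_1,\ldots,\gamma_n$ be its columns modulo $\Delta$, and let $G$ be the subgroup of $(\Z/\Delta\Z)^n$ that they generate. The homomorphism $y\mapsto\gamma^\top y$ maps $\Z^n$ onto $G$ and has kernel $H\Z^n$. Hence $|G|=\lvert\det H\rvert=\Delta$, and we have a GCTUF problem with target $r=0$.
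\end{proof}

\section{Base blocks with arbitrary patterns}\label{sec:base}

The following lemma is the only step that needs $|G|$ to be a prime power.

\begin{lemma}\label{lem:degree}
Let $G$ be an abelian group whose order $d+1$ is a power of a prime $p$, and let $r\in G$. As functions from $G^m$ to $\F_p$,
\[
\ind{g_1+\dots+g_m=r}=\sum_{I\subseteq[m],\ |I|\leq d}F_I\enspace,
\]
where $F_I$ is an explicit function of $(g_i)_{i\in I}$ alone.
\end{lemma}

\begin{proof}
The group algebra $\F_p[G]$ has a basis $(\xi^g)_{g\in G}$ with $\xi^g\xi^{g'}=\xi^{g+g'}$. The elements $\xi^g-1$ span an ideal $J$ of dimension $d$. In characteristic $p$ we have $(\xi^g-1)^{|G|}=\xi^{|G|g}-1=0$. As the algebra is commutative, $J$ is nilpotent. So the powers of $J$ decrease strictly until they vanish, which gives $J^{d+1}=0$. Therefore
\[
\xi^{g_1+\dots+g_m}=\prod_{i=1}^m\bigl(1+(\xi^{g_i}-1)\bigr)=\sum_{|I|\leq d}\ \prod_{i\in I}(\xi^{g_i}-1)\enspace.
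\]
Compare the coefficients of $\xi^r$.
\end{proof}

Recall that a \emph{network matrix} is given by a digraph $(V,E)$ with a spanning tree. It has a row for each tree arc and a column for each other arc $(v,w)$, namely the signed incidence vector of the tree path from $v$ to $w$. Such a representation can be found in polynomial time~\cite[Section~20.1]{Sch86}. If $T$ is a network matrix, then the vectors $z=(x,-Tx)$ with $x\in\Z^n$ are exactly the integer circulations of the digraph. If $T^\top$ is a network matrix, then the vectors $z=(x,Tx)$ are exactly those given by $z_{(v,w)}=y_w-y_v$ for a \emph{potential} $y\in\Z^V$.

\begin{proof}[Proof of Theorem~\ref{thm:base}]
We may assume $P\neq\emptyset$. If the block has size at most $10$, then $P$ has at most $(2d+1)^{10}$ integer points, and for each we compute the sumset one summand at a time.

Otherwise, the integer points of $P$ correspond to the integer circulations, or to the integer potential differences, $z$ that satisfy $\ell\leq z\leq u$, for some $\ell,u\in\{-d,\ldots,d\}^E$. Each summand of~\eqref{eq:base} depends on at most two arcs.

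We first make the summands single-valued. For each $i\in[m]$, add an arc $a_i$ with bounds $0\leq z_{a_i}\leq d$. It is a loop in the case of circulations and leads to a new vertex in the case of potentials, so its value can be chosen independently of all other arcs. Write each set $\varphi_i(s,t)$ as a list indexed by $0,\ldots,d$, with repetitions if needed. Let $g_i(z)$ be entry number $z_{a_i}$ in the list for the $i$th summand. An element $r\in G$ then lies in~\eqref{eq:base} if and only if
\[
F(z)\coloneqq\ind{g_1(z)+\dots+g_m(z)=r}
\]
is non-zero for some feasible $z$. By Lemma~\ref{lem:degree}, on the integer vectors within the bounds,
\begin{equation}\label{eq:local}
\text{$F$ is a sum over $\F_p$ of polynomially many explicit functions of at most $3d$ arcs each.}
\end{equation}
We use nothing else about $F$.

\smallskip
\emph{Case 1: Potentials.}
Fix the potential of one vertex to $0$. Then all feasible potentials lie in $\{-M,\ldots,M\}^V$ with $M=d|V|$, and they are closed under taking componentwise minima. Consider a condition of the form ``$y_v\geq q_v$ for all $v\in W$'', where $|W|\leq6d$ and $q\in\{-M,\ldots,M\}^W$. If some feasible potential satisfies it, then there is a least such potential $\hat y$, which we find by minimizing $\sum_v y_v$ with a linear program. Call $\hat y$ a \emph{candidate}. There are polynomially many candidates, and we claim that it suffices to evaluate $F$ on them.

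Every function on $\{-M,\ldots,M\}^W$ is a linear combination of the indicators of these conditions. A feasible $y$ satisfies a condition exactly if $y\geq\hat y$ for the corresponding candidate. So by~\eqref{eq:local}, there are $c_{\hat y}\in\F_p$ such that all feasible $y$ satisfy
\[
F(y)=\sum_{\hat y}c_{\hat y}\,\ind{y\geq\hat y}\enspace,
\]
where the sum is over distinct candidates. If $F$ is non-zero at some feasible potential, take a minimal $\hat y$ with $c_{\hat y}\neq0$. Then $F(\hat y)=c_{\hat y}\neq0$, as claimed.

\smallskip
\emph{Case 2: Circulations.}
Find a feasible integer circulation $z^0$. Replace each arc $a$ by $u_a-z^0_a$ forward copies and $z^0_a-\ell_a$ reversed copies, at most $2d$ in total, and let $U$ be the set of all copies. For $X\subseteq U$, obtain $z(X)$ from $z^0$ by adding one unit for each forward copy in $X$ and subtracting one for each reversed copy in $X$. The feasible circulations are exactly the vectors $z(X)$ with $X$ \emph{Eulerian}, meaning that in-degree and out-degree in $X$ agree at every vertex. Each function in~\eqref{eq:local} depends on at most $6d^2$ copies. By interpolating each of them, we compute coefficients $c_I\in\F_p$ with
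\[
F(z(X))=\sum_{I\subseteq U,\ |I|\leq6d^2}c_I\,\ind{I\subseteq X}\qquad\text{for all }X\subseteq U\enspace.
\]

Let $K$ be the $U\times U$ matrix whose entry $(a,a')$ is an indeterminate of its own if the head of $a$ is the tail of $a'$, and is $0$ otherwise. The monomials of the principal minor $\det K[X]$ correspond to the permutations of $X$ that send each arc to an arc leaving its head. Hence $\det K[X]\neq0$ exactly if $X$ is Eulerian, where $\det K[\emptyset]=1$. Also, minors for different sets $X$ have no monomial in common. Our question is therefore whether the polynomial
\[
Q\coloneqq\sum_{X\subseteq U}F(z(X))\det K[X]
=\sum_Ic_I\sum_{X\supseteq I}\det K[X]
=\sum_Ic_I\det(K+D_I)
\]
over $\F_p$ is non-zero. Here $D_I$ is the diagonal matrix with entries $0$ on $I$ and $1$ on $U\setminus I$. The last expression can be evaluated in polynomial time, and $Q$ has degree at most $|U|$. Evaluate it at a random point over a field of characteristic $p$ with between $2|U|$ and $2p|U|$ elements. By the Schwartz--Zippel lemma~\cite{Schw80,Zip79}, a non-zero $Q$ gives a non-zero value with probability at least $1/2$. Repetition makes the error probability exponentially small.
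\end{proof}

\section{Combining base blocks and a proof of Theorem~\ref{thm:group}}\label{sec:tree}

\subsection{Decomposing the matrix}

A \emph{pivot} on a non-zero entry $T_{ij}$ of a TU matrix exchanges the roles of $x_j$ and $(Tx)_i$ as variable and row. Pivots, permutations, and sign changes of rows and columns amount to unimodular changes of variables. They preserve total unimodularity, the size, and the set of forms. We use Seymour's theorem in its algorithmic matrix version.

\begin{theorem}[{Seymour~\cite{Sey80}; see~\cite[Sections 19.4 and 20.1--20.3]{Sch86}}]\label{thm:seymour}
Given a TU matrix $T$, one can in polynomial time either recognize it as a base block, or bring it by pivots, permutations, and sign changes into one of the shapes
\[
\textup{(i)}\ \begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad
\textup{(ii)}\ \begin{pmatrix}A&ef^\top\\0&B\end{pmatrix},\qquad
\textup{(iii)}\ \begin{pmatrix}A&ef^\top\\gh^\top&B\end{pmatrix},
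\]
where $e,f,g,h$ are non-zero $\{0,\pm1\}$-vectors. Both $A$ and $B$ have size at least $1$ in case \textup{(i)}, at least $2$ in case \textup{(ii)}, and at least $4$ in case \textup{(iii)}.%
\footnote{We allow $A$ or $B$ to have no rows or no columns. Zero, unit, and repeated rows and columns, which are often listed separately, then fall under (i) and (ii).}
In case \textup{(iii)}, the matrices
$\begin{psmallmatrix}A&e&e\\h^\top&0&1\end{psmallmatrix}$ and
$\begin{psmallmatrix}0&1&f^\top\\g&g&B\end{psmallmatrix}$ are TU.
\end{theorem}

Applying the theorem repeatedly leads to the following structure.

\begin{definition}
A \emph{triangle} of a TU matrix is a pair $\tau=(\lambda,\mu)$ of forms such that $\lambda+\mu$ is also a form. A \emph{block tree} is a tree with a TU matrix $T_v$ at each node $v$ and, for each edge $vw$, triangles $\tau_{vw}$ of $T_v$ and $\tau_{wv}$ of $T_w$. A \emph{point} of the block tree is a family of real vectors $x_v$, one for each $T_v$, with $\tau_{vw}(x_v)=\tau_{wv}(x_w)$ for all edges $vw$. The \emph{forms} of the block tree are the forms of all the $T_v$.
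\end{definition}

\begin{lemma}\label{lem:tree}
Given a TU matrix $T$ with $n$ columns, one can in polynomial time find a block tree of base blocks, together with an isomorphism from $\Z^n$ to its integer points that turns each form of $T$ into a form of the tree.
\end{lemma}

\begin{proof}
Start with a single node. While some node carries a matrix that is not a base block, apply Theorem~\ref{thm:seymour} to that matrix and split its variables as $x=(x_A,x_B)$. Put $\alpha=f^\top x_B$ and $\beta=h^\top x_A$, with $\alpha=\beta=0$ in case (i) and $\beta=0$ in case (ii). Define the pair $T_A,T_B$ as
\[
\text{(i)}\ \ A,\ B\enspace;\qquad
\text{(ii)}\ \begin{pmatrix}A&e\end{pmatrix},\ \begin{pmatrix}B\\f^\top\end{pmatrix};\qquad
\text{(iii)}\ \begin{pmatrix}A&e\\h^\top&0\\h^\top&1\end{pmatrix},\ \begin{pmatrix}g&B\\0&f^\top\\1&f^\top\end{pmatrix}.
\]
A new column of $T_A$ stands for $\alpha$, and a new column of $T_B$ for $\beta$. Both matrices are TU. In (i) and (ii), they are submatrices of the old matrix up to signs. In (iii), Theorem~\ref{thm:seymour} covers the minors that use at most one of the last two rows. The other minors reduce to these, because the last two rows differ by a unit vector.

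The variables of $T_A$ are linearly independent functions of $x$, and so are those of $T_B$. We may thus view all their forms as functions of $x$. Every old form is a form of $T_A$ or of $T_B$, and $(\alpha,\beta)$ is a triangle of both. An integer vector $x$ is the same thing as a pair of integer vectors for $T_A$ and $T_B$ that agree on this triangle. So we replace the node by two nodes carrying $T_A$ and $T_B$, joined by an edge with the triangle $(\alpha,\beta)$.

It remains to reattach each old edge at this node. Let $(\lambda,\mu)$ be its triangle. Two of the forms $\lambda,\mu,\lambda+\mu$ belong to the same new matrix, say $T_A$; the other case is analogous. We claim that the third form $\nu$ also belongs to $T_A$, so that the edge can be attached there. If $\nu$ is a form of $T_B$, then it is a linear combination of $x_A$ and $\alpha$, and also of $x_B$ and $\beta$. Hence $\nu=s\alpha+t\beta$ for some $s,t\in\R$. In cases (i) and (ii), this gives $\nu\in\{0,\pm\alpha\}$. In case (iii), consider the column of $\beta$ and a column $j$ with $f_j\neq0$. There, $\nu$ has coefficients $(t,sf_j)$ and $\alpha+\beta$ has coefficients $(1,f_j)$, so total unimodularity gives $s,t,s-t\in\{0,\pm1\}$. Thus $\nu\in\{0,\pm\alpha,\pm\beta,\pm(\alpha+\beta)\}$, and these are all forms of $T_A$.

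Each step replaces a matrix of size $N>10$ by two smaller ones of total size at most $N+6$. By induction, a matrix of size $N$ ends up in at most $\max\{N-6,1\}$ base blocks, so the procedure takes polynomial time.
\end{proof}

\subsection{Propagating bounds through the tree}

Suppose that every form of a block tree has an integer upper bound. We call a point \emph{feasible} if it respects these bounds.

\begin{lemma}\label{lem:bounds}
Consider a rooted block tree with integer bounds that has a feasible point. For a node $v$, let $P_v$ be the set of vectors $x_v$ that extend to a feasible point of the subtree rooted at $v$. Then $P_v$ is a form polytope of $T_v$, computable in polynomial time, and every integer point of $P_v$ extends to a feasible integer point of that subtree. In particular, the tree has a feasible integer point.
\end{lemma}

\begin{proof}
We first show that the image of a non-empty form polytope $P\subseteq\R^n$ under a triangle $\tau=(\lambda,\mu)$ is
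\begin{equation}\label{eq:polygon}
\tau(P)=\{(s,t)\in\R^2\colon \ell_1\leq s\leq u_1,\ \ell_2\leq t\leq u_2,\ \ell_3\leq s+t\leq u_3\}\enspace,
\end{equation}
where the integers $\ell_i$ and $u_i$ are the minima and maxima of $\lambda$, $\mu$, and $\lambda+\mu$ on $P$. Along an edge of $P$, some $n-1$ linearly independent forms are constant. By Cramer's rule and total unimodularity, the edge has a direction $c$ on which all forms take values in $\{0,\pm1\}$. By parity, one of $\lambda(c)$, $\mu(c)$, and $\lambda(c)+\mu(c)$ is zero. Every edge of $\tau(P)$ is parallel to the image of an edge of $P$, so one of $s$, $t$, and $s+t$ is constant along it. This gives~\eqref{eq:polygon}, also when $\tau(P)$ is a segment or a point.

Now use induction from the leaves. A vector $x_v$ lies in $P_v$ exactly if it respects the bounds at $v$ and $\tau_{vw}(x_v)\in\tau_{wv}(P_w)$ for each child $w$. By~\eqref{eq:polygon}, the latter conditions are integer bounds on forms of $T_v$, and linear programming finds them. If $x_v\in P_v$ is integral, then $\{x_w\in P_w\colon\tau_{wv}(x_w)=\tau_{vw}(x_v)\}$ is a non-empty form polytope for each child $w$. It contains an integer point, which extends to the subtree of $w$ by induction.
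\end{proof}

As a consequence, every label is attained by a point on which all forms are small.

\begin{lemma}\label{lem:prox}
Let $\gamma$ be a homomorphism from the integer points of a block tree to a finite abelian group $G$. For every integer point $x$, there is an integer point $x'$ with $\gamma(x')=\gamma(x)$ such that
\[
0\leq\lambda(x')\leq\min\{\lambda(x),\,|G|-1\}\qquad\text{for every form $\lambda$ with $\lambda(x)\geq0$}\enspace.
\]
\end{lemma}

\begin{proof}
Let $N$ be the largest value of a form at $x$. If $N=0$, then $x=0$. Otherwise, $x/N$ is feasible for the bounds $\lceil\lambda(x)/N\rceil$, so by Lemma~\ref{lem:bounds} some integer point $c$ is feasible for them too. As forms are closed under negation, $\lfloor\lambda(x)/N\rfloor\leq\lambda(c)\leq\lceil\lambda(x)/N\rceil$. Thus $\lambda(x)\geq0$ implies $\lambda(c)\in\{0,1\}$ and $0\leq\lambda(x-c)\leq N-1$. Continuing with $x-c$, we write $x$ as a sum of integer points $c^1,\ldots,c^N$ with $\lambda(c^j)\in\{0,1\}$ whenever $\lambda(x)\geq0$.

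While at least $|G|$ summands remain, two prefix sums (counting the empty one) have the same image under $\gamma$. Delete the summands between them. Fewer than $|G|$ summands survive, and their sum is the desired $x'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}}

Let $d=|G|-1$. With Tardos' algorithm~\cite{Tar86}, which is strongly polynomial for linear programs with TU constraint matrices, find an integer solution of $Tx\leq b$. If there is none, report infeasibility. Otherwise, translate this solution to the origin and adjust $b$ and $r$. Now $b\geq0$.

Compute the block tree of Lemma~\ref{lem:tree}, and identify its integer points with $\Z^n$. Impose the constraints $Tx\leq b$, which are bounds on forms of the tree, and also impose the bound $d$ on every form of the tree. The origin is feasible. By Lemma~\ref{lem:prox} and $b\geq0$, the GCTUF problem has a solution if and only if the tree has a feasible integer point with label $r$.

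Each coordinate $x_j$ is a form at some node. Assign the term $x_j\gamma_j$ to one such node, and let $\gamma_v(x_v)$ be the sum of the terms assigned to $v$. Root the tree and compute the polytopes $P_v$ of Lemma~\ref{lem:bounds}. Let $\tau_v$ be the triangle of $T_v$ on the edge to the parent of $v$, with $\tau_v=(0,0)$ at the root. For $(s,t)\in\{-d,\ldots,d\}^2$, define the pattern $\pi_v(s,t)\subseteq G$ as the set of labels $\sum_w\gamma_w(x_w)$ of the feasible integer points of the subtree rooted at $v$ that satisfy $\tau_v(x_v)=(s,t)$. Once $x_v$ is fixed, the subtrees of the children of $v$ are independent. Hence
\begin{equation}\label{eq:dp}
\pi_v(s,t)=\bigcup_{\substack{x_v\in P_v\text{ integral}\\ \tau_v(x_v)=(s,t)}}\Bigl(\gamma_v(x_v)+\sum_{w\text{ child of }v}\pi_w\bigl(\tau_{vw}(x_v)\bigr)\Bigr)\enspace.
\end{equation}

This is an instance of~\eqref{eq:base}. The union ranges over the integer points of a form polytope with bounds at most $d$. Each term of $\gamma_v$ depends on one form, and each child contributes a set that depends on two forms. By Lemma~\ref{lem:bounds}, all sets $\pi_w(\cdot)$ that occur in~\eqref{eq:dp} are non-empty, so empty entries of $\pi_w$ can be replaced by $\{0\}$ without changing the result. We can therefore compute all patterns from the leaves up, with $(2d+1)^2$ calls to Theorem~\ref{thm:base} per node. The problem is feasible exactly if $r\in\pi_v(0,0)$ for the root $v$.

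To find a solution, add the constraints $-d\leq x_j\leq d$, which preserve feasibility by Lemma~\ref{lem:prox}. Then fix the coordinates one by one, testing the $2d+1$ possible values of each with the procedure above. The added rows are signed unit vectors, so the matrix stays TU. There are polynomially many calls to Theorem~\ref{thm:base}, so with probability at least $1/2$ all of them are answered correctly. We return a point only after checking that it is a solution, and report infeasibility otherwise.

Finally, the entries of $b$ are used only in Tardos' algorithm, in translations, and in comparisons with $d$. All other steps run in polynomial time on data whose encoding length is polynomial in $k+n$. The algorithm is thus strongly polynomial.\qed

\end{document}
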